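\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\cp{{\mathcal P}}
\def\cs{{\mathcal S}}
\def\ga{{\mathfrak A}}
\def\gb{{\mathfrak B}}
\def\bc{{\mathbb C}}
\def\bn{{\mathbb N}}
\def\bt{{\mathbb T}}
\def\bz{{\mathbb Z}}
\def\a{\alpha}
\def\om{\omega}
\def\di{\,{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Skew products without ergodic averages]
{Unique ergodicity of non-commutative skew products without ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a uniquely ergodic group action on a compact space $X_0$ be extended to a crossed product $C(X_0)\rtimes_\a\bz$ by means of a cocycle. Crismale, Del Vecchio, Griseta and Rossi proved that unique ergodicity with respect to the fixed-point subalgebra is equivalent both to the uniqueness of an invariant conditional expectation and to a coboundary condition on the cocycle. We give a short, self-contained proof of their theorem. The Cauchy--Schwarz inequality replaces the ergodic theorems, and the conditional expectations are obtained by linear interpolation between states. The argument applies to an arbitrary group, provided the invariant continuous functions on $X_0$ are constant. It also yields the description of all invariant states.
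\end{abstract}

\maketitle

\section{Introduction}

The study of skew products goes back to Anzai \cite{A} and Furstenberg \cite{Fu}. Given a uniquely ergodic homeomorphism $\theta$ of a compact space $X_0$ and a continuous function $u\colon X_0\to\bt$, one considers the map
$$(x,z)\mapsto(\theta(x),u(x)z)\,,\quad (x,z)\in X_0\times\bt\,.$$
Furstenberg showed that this map is uniquely ergodic exactly when no power $u^n$, $n\neq0$, is a measurable coboundary. The powers that are continuous coboundaries account for the invariant continuous functions. Non-commutative analogues appeared on the irrational rotation algebras in \cite{OP,DFGR}, and on general crossed products by $\bz$ in \cite{DFR1}.

For systems with non-trivial fixed points, Abadie and Dykema \cite{AD} introduced unique ergodicity with respect to the fixed-point subalgebra. They asked whether it follows from the uniqueness of an invariant conditional expectation onto that subalgebra \cite[Question 3.4]{AD}. An example of Ursu, reported in \cite[Example 2.1]{CDGR}, shows that in general it does not. For classical skew products, however, Del Vecchio, Fidaleo and Rossi proved that the two properties coincide, and that they hold precisely when each power of $u$ that is a measurable coboundary is also a continuous one, see \cite[Theorem 10.7]{DFR1} and \cite[Theorem 4.2]{DFR2}. Crismale, Del Vecchio, Griseta and Rossi \cite[Theorems 3.8 and 3.14]{CDGR} extended this threefold equivalence to skew products on $C(X_0)\rtimes_\a\bz$, with $X_0$ metrizable and the dynamics given by a unimodular, amenable, second countable locally compact group.

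Their proof uses the norm convergence of F{\o}lner averages, a mean ergodic theorem in the GNS representation of an arbitrary invariant state, a completely positive map built through a von Neumann algebra, and a family of conditional expectations imported from \cite{DFR2}. Our purpose is to prove their theorem, Theorem \ref{main} below, with none of these tools. Two observations take their place.

The first is that, for an invariant state $\varphi$, the functional $a\mapsto\varphi(aV^n)$ on $C(X_0)$ has a square-integrable density by the Cauchy--Schwarz inequality. Here $V$ is the unitary implementing $\a$. The invariance of $\varphi$ then says that this density solves a cohomological equation. The second is that the gauge action rotates the spectrum of the fixed-point subalgebra, which is a circle. An invariant state lying over one point can therefore be carried around the circle. The resulting path of states need not close up, but a linear interpolation closes it, and the loop so obtained is an invariant conditional expectation. Since we never average over the acting group, it needs no topology, and $X_0$ need not be metrizable.

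Several ingredients come from earlier work. The description of the fixed-point subalgebra is known from \cite[Section 10]{DFR1} and \cite[Propositions 3.4--3.6]{CDGR}, and is reproved here. The plan of producing distinct expectations out of a non-continuous solution is that of \cite{DFR2}, and the passage from an invariant state to a solution is made in \cite{CDGR} by averaging. Densities of the above kind are familiar from the study of traces on crossed products, see \cite{U}. It is also classical to view an expectation onto a commutative algebra as a continuous family of states, see for instance \cite[Theorem 2.1]{Z}.

The paper is organized as follows. Section \ref{prelim} collects the standard facts we use. In Section \ref{fixed} we determine the fixed-point subalgebra. Sections \ref{states} and \ref{expect} develop the two observations above and end with the main theorem. Finally, Section \ref{simplex} deduces the description of all invariant states given in \cite[Theorem 3.13]{CDGR}, whose original proof relies on Lindenstrauss' pointwise ergodic theorem. The classification up to conjugacy in \cite{CDGR} is independent of these results and is not considered here.

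\section{Preliminaries}\label{prelim}

\subsection{Crossed products}
Let $\a$ be an automorphism of a unital $C^*$-algebra $\ga$. We write $\ga\rtimes_\a\bz$ for the universal $C^*$-algebra generated by $\ga$ and a unitary $V$ with $VaV^*=\a(a)$, $a\in\ga$. An element $aV^n$ is called a \emph{monomial of degree $n$}; the monomials span a dense subspace. The gauge action of $\bt$ is given by $\gamma_z(aV^n)=z^naV^n$. Integrating against the normalized Haar measure, we get contractive projections
$$P_n(x):=\int_\bt z^{-n}\gamma_z(x)\di z$$
onto the subspaces $\ga V^n$, and $P_0$ is a conditional expectation onto $\ga$. By Fej\'er's theorem \cite[Theorem VIII.2.2]{D}, each $x$ is the norm limit
\begin{equation}\label{fejer}
x=\lim_{N\to\infty}\sum_{|n|<N}\Big(1-\frac{|n|}{N}\Big)P_n(x)\,.
\end{equation}

\subsection{Generalities on $C^*$-dynamical systems}
Let a group $G$ act on a unital $C^*$-algebra $\gb$ by automorphisms $\Phi_g$. We denote by $\gb^G$ the fixed-point subalgebra and by $\cs(\gb)^G$ the set of invariant states. The system is \emph{uniquely ergodic} if it has exactly one invariant state. It is \emph{uniquely ergodic w.r.t.\ the fixed-point subalgebra} if each state of $\gb^G$ has exactly one extension in $\cs(\gb)^G$. An \emph{invariant conditional expectation} is a unital positive $\gb^G$-bimodule map $F\colon\gb\to\gb^G$ such that $F\circ\Phi_g=F$ for all $g$ in $G$.

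\begin{lem}\label{ergodic}
Let $G$ act on a compact Hausdorff space $X_0$ with a unique invariant Radon probability measure $\mu_0$.
\begin{itemize}
\item[(a)] Every invariant element of $L^1(X_0,\mu_0)$ is constant.
\item[(b)] If $\mu_0$ has full support, or if $G$ is an amenable locally compact group acting continuously, then $C(X_0)^G=\bc$.
\end{itemize}
\end{lem}

\begin{proof}
For (a) it is enough to consider an invariant $f\geq0$. Then $f\mu_0$ is a finite invariant measure, hence a multiple of $\mu_0$. This also gives (b) when $\mu_0$ has full support. In the amenable case, each non-empty level set of an invariant continuous function is compact and invariant, so it carries an invariant probability measure. That measure must be $\mu_0$, so there is only one such level set.
\end{proof}

\section{Skew products on crossed products}

From now on $\ga=C(X_0)$, with $X_0$ compact Hausdorff, and $\theta$ is a uniquely ergodic action of a group $G$ on $\ga$, with invariant measure $\mu_0$. We assume that
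\begin{equation}\label{standing}
\ga^G=\bc\,.
\end{equation}
By Lemma \ref{ergodic}, this is automatic in the setting of \cite{CDGR}. We fix an automorphism $\a$ of $\ga$ commuting with $\theta$, and a cocycle $u$, namely a family of unitaries $u_g\in\ga$ with $u_{gh}=\theta_g(u_h)u_g$. The \emph{skew product} is the action $\Phi$ of $G$ on $\gb:=\ga\rtimes_\a\bz$ determined by $\Phi_g(a)=\theta_g(a)$, $a\in\ga$, and $\Phi_g(V)=u_gV$. Thus
\begin{equation}\label{action}
\Phi_g(aV^n)=\theta_g(a)u_g^{(n)}V^n\,,\qquad u_g^{(n)}:=(u_gV)^nV^{-n}\in\ga\,.
\end{equation}
For $n\geq1$ one has $u_g^{(n)}=u_g\a(u_g)\cdots\a^{n-1}(u_g)$. Each $\Phi_g$ commutes with the gauge action, and hence with the projections $P_n$.

As $\a$ commutes with $\theta$, it preserves $\mu_0$ by unique ergodicity. So $\a$ and $\theta$ act on the spaces $L^p:=L^p(X_0,\mu_0)$, and \eqref{action} also defines an action of $G$ on the $C^*$-algebra $\widetilde\gb:=L^\infty\rtimes_\a\bz$. Passing from a continuous function to its class gives an equivariant $*$-homomorphism $\iota\colon\gb\to\widetilde\gb$. Composing $P_0$ with the integral gives an invariant state on $\widetilde\gb$,
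$$\widetilde\om(fV^n)=\delta_{n,0}\int f\di\mu_0\,,\quad f\in L^\infty,\ n\in\bz\,,$$
and $\om:=\widetilde\om\circ\iota$ is an invariant state on $\gb$.

\subsection{Cohomological equations and the fixed-point subalgebra}\label{fixed}

By \eqref{action}, a monomial $fV^n$ is fixed if and only if $f$ solves the \emph{cohomological equation of level $n$}
\begin{equation}\label{coh}
\theta_g(f)u_g^{(n)}=f\quad\text{for all } g\in G\,.
\end{equation}

\begin{defin}
We call $u^{(n)}$ a continuous coboundary if \eqref{coh} has a unitary solution in $\ga$, and a measurable coboundary if it has a unitary solution in $L^\infty$.
\end{defin}

\begin{lem}\label{solutions}
Both in $\ga$ and in $L^2$, the non-zero solutions of \eqref{coh} at a given level, if any, are the non-zero multiples of a single unitary solution. Moreover, there are integers $m,d\geq0$, with $m\bz\subset d\bz$, such that $u^{(n)}$ is a continuous coboundary exactly for $n\in m\bz$, and a measurable coboundary exactly for $n\in d\bz$.
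\end{lem}

\begin{proof}
If $f$ and $h$ are solutions of the same level, then $f\bar h$ is invariant, hence constant by \eqref{standing} or by Lemma \ref{ergodic}(a). In particular a non-zero solution $h$ can be rescaled so that $|h|=1$, and then $f=(f\bar h)h$ is a multiple of $h$. Next, the fixed unitary monomials of $\gb$ form a group, and so do those of $\widetilde\gb$. Their degrees thus form subgroups $m\bz$ and $d\bz$ of $\bz$. Applying $\iota$ gives $m\bz\subset d\bz$.
\end{proof}

When $d\geq1$ we choose a fixed unitary monomial $U\in\widetilde\gb$ of degree $d$ and write
$$U^j=w_jV^{jd}\,,\quad j\in\bz\,,$$
so that $w_j$ is a unitary solution of level $jd$. When $m\geq1$ we also choose a fixed unitary monomial $W\in\gb$ of degree $m$. By Lemma \ref{solutions} we may adjust its phase so that
\begin{equation}\label{WU}
\iota(W)=U^{m/d}\,.
\end{equation}

\begin{prop}\label{fixedalg}
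If $m=0$, then $\gb^G=\bc$. If $m\geq1$, then $\gb^G=C^*(W)$ and the spectrum of $W$ is $\bt$.
\end{prop}

\begin{proof}
If $x$ is fixed, so is each $P_n(x)$. By Lemma \ref{solutions}, $P_n(x)$ vanishes for $n\notin m\bz$, is a scalar for $n=0$, and is a multiple of $W^j$ for $n=jm\neq0$. The description of $\gb^G$ now follows from \eqref{fejer}. Since $\gamma_z(W)=z^mW$, the spectrum of $W$ is invariant under all rotations.
\end{proof}

\subsection{Invariant states}\label{states}

The first observation of the Introduction reduces an invariant state to a sequence of numbers.

\begin{prop}\label{coefficients}
Let $\varphi\in\cs(\gb)^G$. Then $\varphi$ vanishes on $\ga V^n$ for all $n\notin d\bz$. If $d\geq1$, there are unique scalars $c_j(\varphi)$, $j\in\bz$, such that
\begin{equation}\label{cj}
\varphi(aV^{jd})=c_j(\varphi)\int a\overline{w_j}\di\mu_0\,,\quad a\in\ga\,.
\end{equation}
\end{prop}

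\begin{proof}
Fix $n$ in $\bz$. The restriction of $\varphi$ to $\ga$ is invariant, so it is given by $\mu_0$. The Cauchy--Schwarz inequality yields
$$|\varphi(aV^n)|^2\leq\varphi(aa^*)=\int|a|^2\di\mu_0\,,\quad a\in\ga\,.$$
Hence there is a unique $f\in L^2$ with $\varphi(aV^n)=\int a\bar f\di\mu_0$ for all $a$ in $\ga$. By the invariance of $\varphi$ and of $\mu_0$,
$$\int\theta_g(a)u_g^{(n)}\bar f\di\mu_0=\int a\bar f\di\mu_0=\int\theta_g(a)\overline{\theta_g(f)}\di\mu_0\,.$$
As $a$ is arbitrary, $u_g^{(n)}\bar f=\overline{\theta_g(f)}$, that is, $f$ solves \eqref{coh}. By Lemma \ref{solutions}, $f$ is zero if $n\notin d\bz$, and is a multiple of $w_j$ if $n=jd$.
\end{proof}

In particular, for $d\geq1$ an invariant state $\varphi$ is determined by the numbers $c_j(\varphi)$. The states $\varphi\circ\gamma_z$ are invariant as well, and \eqref{cj} and \eqref{WU} give
\begin{equation}\label{rules}
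c_j(\varphi\circ\gamma_z)=z^{jd}c_j(\varphi)\,,\qquad \varphi(W^j)=c_{jm/d}(\varphi)\,,
\end{equation}
the latter when $m\geq1$. The proof of the main theorem requires us to construct just one state.

\begin{prop}\label{psi}
If $d\geq1$, there is an invariant state $\psi$ on $\gb$ with $c_j(\psi)=1$ for all $j$ in $\bz$.
\end{prop}

\begin{proof}
The element $b_N:=\sum_{k=0}^{N-1}U^k$ is fixed, so
$$\psi_N(x):=\frac1N\,\widetilde\om\big(b_N^*\iota(x)b_N\big)\,,\quad x\in\gb\,,$$
is a positive invariant functional. Now $\iota(aV^{jd})=a\overline{w_j}U^j$, and the monomial $U^{-k}a\overline{w_j}U^{j+l}$ has degree zero only if $k-l=j$, in which case it equals $\a^{-kd}(a\overline{w_j})$. Counting such pairs $(k,l)$, we find
$$\psi_N(aV^{jd})=\Big(1-\frac{|j|}{N}\Big)\int a\overline{w_j}\di\mu_0\,,\quad N>|j|\,.$$
In particular $\psi_N(1)=1$, and we may take for $\psi$ any weak$^*$ cluster point of the states $\psi_N$.
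\end{proof}

\begin{cor}\label{ue}
The skew product is uniquely ergodic if and only if $d=0$.
\end{cor}

\begin{proof}
If $d=0$, every invariant state equals $\om$ by Proposition \ref{coefficients}. If $d\geq1$, then $c_1(\psi)=1$ whereas $c_1(\om)=0$.
\end{proof}

\subsection{Invariant conditional expectations and the main theorem}\label{expect}

We turn to the second observation. For $m\geq1$, Proposition \ref{fixedalg} lets us identify $\gb^G$ with $C(\bt)$, so that $W$ becomes the coordinate function.

\begin{prop}\label{interpolation}
Suppose $m\geq1$, and let $\varphi$ be an invariant state with $\varphi(W)=1$. Then there is an invariant conditional expectation $F_\varphi\colon\gb\to C(\bt)$ such that $F_\varphi(x)(1)=\varphi(x)$ for all $x$ in $\gb$.
\end{prop}

\begin{proof}
For real $t$, consider the invariant state $\varphi_t:=\varphi\circ\gamma_{\exp(2\pi it/m)}$, and set
$$F_\varphi(x)(e^{2\pi it}):=(1-t)\,\varphi_t(x)+t\,\varphi_{t-1}(x)\,,\quad 0\leq t\leq1\,.$$
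The right-hand side is continuous in $t$ and equals $\varphi(x)$ at both endpoints. Thus $F_\varphi$ maps $\gb$ into $C(\bt)$, and it is plainly unital, positive and invariant.

To check the bimodule property, note that $\varphi_t(W)=e^{2\pi it}$. The normal element $y:=W-e^{2\pi it}$ therefore satisfies $\varphi_t(y^*y)=0$. By the Cauchy--Schwarz inequality, $\varphi_t$ vanishes on $yx$, $xy$, $y^*x$ and $xy^*$ for every $x$ in $\gb$. Since $W$ generates $C(\bt)$, it follows that
$$\varphi_t(bx)=\varphi_t(xb)=b(e^{2\pi it})\varphi_t(x)\,,\quad b\in C(\bt)\,.$$
Using this at $t$ and at $t-1$, we get $F_\varphi(bx)=F_\varphi(xb)=bF_\varphi(x)$.
\end{proof}

We can now prove the theorem of \cite{CDGR}.

\begin{thm}\label{main}
For the skew product $(\gb,G,\Phi)$ the following are equivalent:
\begin{itemize}
\item[(i)] it is uniquely ergodic w.r.t.\ the fixed-point subalgebra;
\item[(ii)] there is exactly one invariant conditional expectation of $\gb$ onto $\gb^G$;
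\item[(iii)] for every $n$ in $\bz$ (equivalently, in $\bn$), if $u^{(n)}$ is a measurable coboundary, then it is a continuous coboundary.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{solutions}, condition (iii) means that $m=d$. If $m=0$, then $\gb^G=\bc$, so both (i) and (ii) say that there is exactly one invariant state. By Corollary \ref{ue} this amounts to $d=0$.

Assume now $m\geq1$, so that $1\leq d\leq m$. By \eqref{rules}, the state $\psi$ of Proposition \ref{psi} satisfies $\psi(W)=1$. Hence $F_\psi$ is an invariant conditional expectation, and each state $\rho$ of $\gb^G$ has the invariant extension $\rho\circ F_\psi$.

(i)$\Rightarrow$(ii). If $F$ is any invariant conditional expectation, then $\rho\circ F=\rho\circ F_\psi$ for every state $\rho$ of $\gb^G$, as both are invariant extensions of $\rho$. Thus $F=F_\psi$.

(ii)$\Rightarrow$(iii). Let $\zeta:=e^{2\pi i/m}$. The invariant state $\psi':=\psi\circ\gamma_\zeta$ also satisfies $\psi'(W)=1$, so $F_{\psi'}=F_\psi$ by (ii). Evaluating at the point $1\in\bt$ gives $\psi'=\psi$. By \eqref{rules}, $\zeta^d=c_1(\psi')=c_1(\psi)=1$, which forces $d=m$.

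(iii)$\Rightarrow$(i). Let $\varphi$ be an invariant extension of a state $\rho$ of $\gb^G$. Since $m=d$, \eqref{rules} gives $c_j(\varphi)=\rho(W^j)$ for all $j$. So $\varphi$ is determined by $\rho$.
\end{proof}

\subsection{The set of all invariant states}\label{simplex}

The state $\psi$ also generates all the other invariant states. Let $d\geq1$. For $z$ in $\bt$ set $\psi^z:=\psi\circ\gamma_y$, where $y^d=z$. By \eqref{rules} we have $c_j(\psi^z)=z^j$, so $\psi^z$ does not depend on the choice of $y$ and is weak$^*$ continuous in $z$. We write $\cp(\bt)$ for the set of Borel probability measures on $\bt$.

\begin{thm}
If the skew product is not uniquely ergodic, then $\nu\mapsto\int_\bt\psi^z\di\nu(z)$ is an affine homeomorphism of $\cp(\bt)$ onto $\cs(\gb)^G$.
\end{thm}

\begin{proof}
By Corollary \ref{ue}, $d\geq1$. The map is affine and continuous. It is injective because the image of $\nu$ has coefficients $c_j=\int z^j\di\nu$. By compactness, only surjectivity remains to be shown. Herglotz's theorem \cite[Chapter I, \S7]{Ka} states that a positive definite sequence $(c_j)_{j\in\bz}$ with $c_0=1$ is the moment sequence of some $\nu\in\cp(\bt)$. It is thus enough to show that $(c_j(\varphi))_{j\in\bz}$ is positive definite for each invariant state $\varphi$.

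Take $\lambda_0,\dots,\lambda_N\in\bc$ and $a_0,\dots,a_N\in\ga$, and put $x:=\sum_k\lambda_ka_kV^{kd}$. By \eqref{cj},
$$0\leq\varphi(xx^*)=\sum_{k,l}\lambda_k\overline{\lambda_l}\,c_{k-l}(\varphi)\int a_k\,\a^{(k-l)d}(\overline{a_l})\,\overline{w_{k-l}}\di\mu_0\,.$$
Let each $a_k$ tend to $w_k$ in $L^2$. The relation $U^k(U^l)^*=U^{k-l}$ reads $w_k\,\a^{(k-l)d}(\overline{w_l})=w_{k-l}$, so all the integrals tend to $1$. Therefore $\sum_{k,l}\lambda_k\overline{\lambda_l}\,c_{k-l}(\varphi)\geq0$, as required.
\end{proof}

\end{document}
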